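\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\usepackage{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Noise}{\mathcal{N}}

\title{Stochastic Packing Integer Programs with Two Rounds of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stochastic packing integer program, the objective coefficients are independent random variables that can be learned only through queries.
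Maehara and Yamaguchi showed, under a condition on the dual program, that few queries recover a $1-\epsilon$ fraction of the optimal LP value when made in many rounds, and almost half of it when made in one round.
We determine how many rounds are needed.
If the distributions can be sampled, then two rounds recover a $1-\epsilon$ fraction for \emph{every} packing program, and the number of queries per unit of capacity is polylogarithmic in the number of constraints.
One round cannot beat $1/2$ without exponentially many queries.
If the distributions are hidden, then the best ratio for $t$ rounds is exactly $t/(t+1)$.
The two-round result rests on hypercontractivity, applied to the optimal solution as a function of the random objective.
The same method attains the optimal ratio $1-1/e$ for monotone submodular objectives over a matroid.
\end{abstract}

\tableofcontents

\section{Introduction}

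\subsection{Problem Formulation}

We study the \emph{stochastic packing integer programming problem} of Maehara and Yamaguchi~\cite{MY20}:
\begin{align}\label{eq:packing}
\begin{array}{ll}
\text{maximize} & \tilde c^\top x\\[1mm]
\text{subject to} & Ax\le b,\\[1mm]
& x\in\{0,1\}^m.
\end{array}
\end{align}
Here $A=(a_{ij})\in\mathbb{R}_+^{n\times m}$ and $b\in\mathbb{R}_+^n$.
We call the indices $j\in[m]=\{1,\dots,m\}$ \emph{items}, and write $P=\{x\in[0,1]^m: Ax\le b\}$.
The rules are as follows.
\begin{itemize}
\item The $\tilde c_j$ are independent. Each takes finitely many values in $[0,c_j^+]$ and equals $c_j^+$ with probability at least $p$. The vector $c^+$ and the number $p$ are given.
\item One realization $c$ of $\tilde c$ is drawn and kept secret. A query for $j$ reveals $c_j$.
\item A \emph{$t$-round strategy} queries $t$ sets of items in succession. It sees the answers for a set only after choosing the whole set. Its output may use queried items only.\footnote{In \cite{MY20}, an unqueried item may be used at a known lower bound $c_j^-$ on its value. Our strategies do not need this option, and our hard instances have $c^-=0$.}
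\end{itemize}
In the \emph{hidden model}, which is the model of \cite{MY20}, nothing more is known about the distributions.
In the \emph{sampling model}, the strategy may also draw independent samples of $\tilde c$ before it starts.
This is possible whenever the distributions are known, as they are in most recent work on stochastic matching.

For a set $Q$ of items, let
\[
\mu(Q)=\max\{c^\top x: x\in P,\ \supp(x)\subseteq Q\}.
\]
Thus $\mu=\mu([m])$ is the value of the \emph{omniscient LP}.
A strategy that queries the random set $Q$ has \emph{ratio} $\E\mu(Q)/\E\mu$.
As in \cite{MY20}, an integral solution is obtained afterwards by an LP-relative approximation algorithm, whose factor multiplies this ratio.

The strategy has \emph{degree} $D$ if the vector $(\Pr[j\in Q])_{j\in[m]}$ belongs to $D\cdot P$.
It then makes at most $Dr$ queries in expectation, where $r=\max\{\sum_j x_j:x\in P\}$.
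For matchings, degree $D$ gives at most $D$ queries per vertex in expectation.

\begin{example}\label{ex:chordal}
Let the items be the vertices of a chordal graph, and let $A$ have one row for each maximal clique, with $b=1$.
Then \eqref{eq:packing} asks for a stable set of maximum random weight.
The polytope $P$ is integral and $r$ is the stability number.
We will see that, for this problem, one round gives ratio $1/2$ and no more, whereas two rounds give $1-\epsilon$.
\end{example}

Each round requires waiting for a batch of tests, so the number of rounds matters as well as the degree.
Our question is which ratios can be attained with small degree in a given number of rounds.

\subsection{Our Contributions and Technique}

\begin{table}[t]
\centering
\caption{Optimal ratios. Each ratio is attained up to $\epsilon$ with the stated degree, and no larger constant can be guaranteed for all $p$ with such a degree. The first three rows concern arbitrary packing programs with $n$ constraints. The last concerns monotone submodular objectives over a matroid.}
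\label{tbl:results}
\smallskip
\begin{tabular}{l|c|c|c|c}\hline
Model & Rounds & Ratio & Degree & Lower Bound\\\hline
Sampling & $1$ & $1/2$ & $O(\log(n/\epsilon)/\epsilon^2p)$ & Theorem~\ref{thm:lb-one}\\
Sampling & $2$ & $1$ & $(\log 3n)^{O(1/\epsilon)}(1/\epsilon p)^{O(\log(1/\epsilon)/\epsilon)}$ & Theorem~\ref{thm:lb-two}\\
Hidden & $t$ & $t/(t+1)$ & $O(t\log(n/\epsilon)/\epsilon^2p)$ & Theorem~\ref{thm:lb-hidden}\\\hline
Submodular & $2$ & $1-1/e$ & $(1/\epsilon p)^{O(\log(1/\epsilon)/\epsilon)}$ & Theorem~\ref{thm:lb-sub}\\\hline
\end{tabular}
\end{table}

\subsubsection*{Contributions}
Table~\ref{tbl:results} answers the question in both models.

Our main result is that \emph{two rounds suffice for every packing program} in the sampling model.
For fixed $\epsilon$, the degree is polynomial in $\log n$ and $1/p$.
It does not depend on the number of items or on the range of the values, and no structure is required of the constraints or of the dual.
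For column-sparse systems and matroid constraints, the dependence on $n$ disappears as well.
By comparison, the adaptive strategy of \cite{MY20} uses a number of rounds that grows with $1/p$, with the range of the values, and with the size of a cover of the dual solutions.

We show that this result is tight in three respects.
\begin{itemize}
\item \emph{The second round is needed.} A one-round strategy cannot beat $1/2$ with subexponentially many queries, even in Example~\ref{ex:chordal} with known distributions. Hence the factor $1/2$ in the non-adaptive theorem of \cite{MY20} is optimal, although it can be removed for matchings.
\item \emph{The samples are needed.} In the hidden model the optimal ratio is $t/(t+1)$, so ratio $1-\epsilon$ takes $\Theta(1/\epsilon)$ rounds.
\item \emph{The exponent is needed.} Two-round strategies require degree $p^{-\Omega(1/\epsilon)}$, so our exponent of $1/p$ is optimal up to a factor $O(\log(1/\epsilon))$.
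\end{itemize}

The method also applies to monotone submodular maximization over a matroid.
Two rounds give ratio $1-1/e-\epsilon$ with a degree independent of the size of the matroid, and no number of rounds beats $1-1/e$.

Our guarantees hold in expectation, whereas those of \cite{MY20} hold with high probability.
For linear objectives we preserve the LP value, so an integrality gap is still paid.
We do not decide whether one round suffices for the submodular result.

\subsubsection*{Technique}
Call an item \emph{crucial} if the optimal solution uses it with noticeable probability.
There are few crucial items, and the first round queries them.
The difficulty is that the optimal solution may choose the other items as a function of the crucial values.
An item that is rare in advance can be indispensable once those values are known.
Its own value may then determine a further item, and so on.
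One might expect each link of such a chain to cost a round.

We break the chain by \emph{forgetting}.
We resample each value with probability $\epsilon$ and average the optimal solutions of the resulting instances.
This loses only an $\epsilon$ fraction of the objective.
Hypercontractivity says that a rare event usually remains rare when one conditions on a noisy copy of the data.
Consequently, the averaged solution is spread thinly over the non-crucial items.
A thin solution can be implemented by one random batch of queries, since each constraint then sees a concentrated sum.

The noise appears only in the analysis.
The second round simply solves the LP with a small upper bound on every unqueried variable.

\subsection{Related Work}
Blum et al.~\cite{Blum15} introduced stochastic matching with few queries.
They, and then Assadi, Khanna, and Li~\cite{AKL16}, obtained ratio $1-\epsilon$ adaptively and $1/2-\epsilon$ in one round.
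Maehara and Yamaguchi~\cite{MY20} extended both results to packing programs whose duals have small \emph{witness covers}.
Our analysis for the hidden model extends the two-case argument behind these one-round bounds to $t$ rounds.

For matchings, one round is now known to suffice.
After the ratio $2/3-\epsilon$ of Assadi and Bernstein~\cite{AB19}, the ratio $1-\epsilon$ was reached by Behnezhad, Derakhshan, and Hajiaghayi~\cite{BDH20}, and for weighted graphs by Behnezhad and Derakhshan~\cite{BD20}.
In the unweighted case, the degree was reduced to $\mathrm{poly}(1/p)$ by Azarmehr et al.~\cite{ABGR25}, and recently to $\mathrm{poly}(1/\epsilon)/p$ by Behnezhad~\cite{Beh26}.
These results are stronger than ours on matchings.
They rely on making the two endpoints of a non-crucial edge nearly independent, and Theorem~\ref{thm:lb-one} shows that they have no analogue for general packing programs.
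The notion of crucial items, and the idea of querying the optimal solutions of simulated instances, are due to Behnezhad et al.~\cite{BFHR19}.

Dughmi, Kalayci, and Patel~\cite{DKP23} studied one-round strategies for general set systems.
Dughmi, Kalayci, and Liu~\cite{DKL26} treated knapsack and assignment problems, and measured sparsity by a dilation of the polytope, as we do.
For submodular objectives, Maehara and Yamaguchi~\cite{MY19} gave adaptive strategies based on local search.
For a matroid constraint, \cite{DKP23} obtained $(1-1/e)^2$ in one round and showed that one round cannot beat $1-1/e$.

Our tools have standard sources.
Lemma~\ref{lem:noise} is a small-set expansion inequality of the kind treated in \cite{OD14}, and we prove the form that we need.
The rounding arguments follow the contention resolution schemes of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ14}.
Lemma~\ref{lem:matroid} is close to the scheme of Alon et al.~\cite{Alon25} for unions of copies of a matroid.

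\subsection{Organization}
Section~\ref{sec:general} presents the strategies and analyzes them under a stability condition on $P$.
Section~\ref{sec:stability} establishes this condition.
Section~\ref{sec:applications} derives the results for linear and submodular objectives.
Section~\ref{sec:lower} proves the lower bounds.

\section{General Framework}\label{sec:general}

\begin{assumption}\label{asmp}
We assume that $a_{ij}\le b_i$ and $c_j^+>0$ for all $i,j$, and that $A$ has no zero row.
Items and rows that violate these conditions play no role in \eqref{eq:packing} and can be deleted.
Our parameters satisfy $0<\epsilon\le1/8$ and $1/\eta\in\{1,2,\dots\}$, and we put $\tau=p\eta$.
\end{assumption}

\subsection{Two Strategies}

At any time, the \emph{optimistic vector} $\overline c$ has $\overline c_j=c_j$ for queried items and $\overline c_j=c_j^+$ for the others.
The \emph{capped LP} is
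\begin{align}\label{eq:capped}
\max\{\,\overline c^\top x:\ x\in P,\ x_j\le\tau\text{ for every unqueried }j\,\}.
\end{align}
A \emph{capped round} finds an optimal solution $x$ of \eqref{eq:capped} and queries each unqueried item $j$ independently with probability $x_j/\tau$.
Such a round has degree $1/\tau$.

Fix a deterministic rule that assigns to each objective vector $c$ an optimal solution $X(c)$ of $\max\{c^\top x:x\in P\}$.
Algorithm~\ref{alg:two} is our strategy for the sampling model, and Algorithm~\ref{alg:hidden} is our strategy for the hidden model.
Both only solve LPs over $P$ with additional upper bounds.

\begin{algorithm}[t]
\caption{Two-round strategy.}\label{alg:two}
\begin{algorithmic}[1]
\State{$C\gets\emptyset$.}
\For{$s=1,\dots,T$}
\State{Draw a sample $c^{(s)}$ of $\tilde c$, and add each $j$ to $C$ with probability $X_j(c^{(s)})$.}
\EndFor
\State{Query all items of $C$.}\Comment{first round}
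\State{Perform a capped round.}\Comment{second round}
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Strategy for hidden distributions.}\label{alg:hidden}
\begin{algorithmic}[1]
\For{$i=1,\dots,t$}
\State{Perform a capped round.}
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Performance Analysis}

The only property of $P$ that we use is that its points tolerate random rounding to a fine grid.
The \emph{$\eta$-rounding} of $x\in[0,1]^m$ is the random vector $\tilde x\in[0,1]^m$ with independent coordinates such that
\[
\tilde x_j\in\{\eta\lfloor x_j/\eta\rfloor,\ \eta\lceil x_j/\eta\rceil\},\qquad \E\tilde x_j=x_j.
\]
For a vector $z$ and a set $K$, let $z_K$ be obtained by setting the coordinates outside $K$ to zero.

\begin{definition}\label{def:stable}
The polytope $P$ is \emph{$(\epsilon,\eta)$-stable} if, for every $x\in P$, one can assign a set $K(z)\subseteq[m]$ to each possible value $z$ of $\tilde x$ so that the following hold.
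\begin{enumerate}
\item $z_{K(z)}\in(1+\epsilon)P$.
\item The indicator of $j\in K(z)$ does not depend on $z_j$ and is nonincreasing in the other coordinates.
\item $\Pr[j\in K(\tilde x)]\ge1-\epsilon$ whenever $x_j>0$.
\end{enumerate}
\end{definition}

Section~\ref{sec:stability} shows that every packing polytope with $n$ constraints is stable with $1/\eta=O(\log(n/\epsilon)/\epsilon^2)$.
To state the main theorem, put
\begin{align}\label{eq:parameters}
\lambda=\frac{\epsilon^2p^2}{4},\qquad
\alpha=\bigl(\tau\lambda^{\ln(1/\epsilon)}\bigr)^{6/\epsilon},\qquad
T=\left\lceil\frac{\ln(1/\epsilon)}{\alpha}\right\rceil.
\end{align}

\begin{theorem}\label{thm:two}
Suppose that $P$ is $(\epsilon,\eta)$-stable.
Then Algorithm~\ref{alg:two} has ratio at least $1-7\epsilon$ and degree
\[
T+1/\tau=(1/\eta)^{O(1/\epsilon)}(1/\epsilon p)^{O(\log(1/\epsilon)/\epsilon)}.
\]
\end{theorem}

\begin{theorem}\label{thm:hidden}
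Suppose that $P$ is $(\epsilon,\eta)$-stable.
Then Algorithm~\ref{alg:hidden} has ratio at least $(1-2\epsilon)\,t/(t+1)$ and degree $t/(p\eta)$.
\end{theorem}

\subsection{Proofs of Main Theorems}

We begin with the effect of one capped round.
For later use, we allow a submodular objective.
The \emph{multilinear extension} of $f\colon2^{[m]}\to\mathbb{R}_+$ is $F(x)=\E f(S)$, where $S$ contains each $j$ independently with probability $x_j$.
Every linear function with nonnegative coefficients is the multilinear extension of a monotone submodular function.

\begin{lemma}\label{lem:round}
Let $P$ be $(\epsilon,\eta)$-stable.
Condition on the queries and answers so far.
Let $F$ be the multilinear extension of a monotone submodular function $f$ with $f(\emptyset)=0$, and let $x\in P$ satisfy $x_j\le\tau$ for all unqueried $j$.
Query each unqueried $j$ independently with probability $x_j/\tau$.
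Then there is a random $y\in P$ such that
\[
\E F(y)\ge(1-2\epsilon)F(x),
\]
and each item of $\supp(y)$ is either a previously queried item of $\supp(x)$ or a newly queried item with $c_j=c_j^+$.
\end{lemma}

\begin{proof}
The unqueried values are still independent and have their original distributions.
Hence, independently for each unqueried $j$, the item is queried and has value $c_j^+$ with probability at least $px_j/\tau=x_j/\eta$.
We can therefore couple the $\eta$-rounding $\tilde x$ with the round so that $\tilde x_j>0$ only if this event occurs.
Let $K=K(\tilde x)$ and $y=\tilde x_K/(1+\epsilon)$.
Then $y\in P$, and $y$ has the required support.

Write $z_{<j}$ for $z_{[j-1]}$.
The partial derivatives of $F$ are nonnegative and nonincreasing, so
\[
F(\tilde x_K)
=\sum_j\tilde x_j\,1[j\in K]\,\partial_jF\bigl((\tilde x_K)_{<j}\bigr)
\ge\sum_j\tilde x_j\,1[j\in K]\,\partial_jF(\tilde x_{<j}).
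\]
In the last sum, the second and third factors do not depend on $\tilde x_j$ and are nonincreasing in the other coordinates.
By Harris's inequality and multilinearity,
\[
\E F(\tilde x_K)\ge(1-\epsilon)\sum_jx_j\,\partial_jF(x_{<j})=(1-\epsilon)F(x).
\]
Finally, $F$ is concave along nonnegative directions and $F(0)=0$, so $F(y)\ge F(\tilde x_K)/(1+\epsilon)$.
\end{proof}

Take $F(z)=\overline c^\top z$.
Since $\overline c$ and $c$ agree on $\supp(y)$, a capped round whose LP has value $\nu$ guarantees
\begin{align}\label{eq:round}
\E\mu(Q)\ge(1-2\epsilon)\,\E\nu,
\end{align}
where $Q$ is the final set of queried items.

Next, consider a product of finite probability spaces.
The \emph{noise operator} is $(\Noise h)(z)=\E h(z')$, where $z'$ is obtained from $z$ by resampling each coordinate independently with probability $\epsilon$.
It is self-adjoint and preserves expectations.

\begin{lemma}\label{lem:noise}
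Suppose that every outcome of every coordinate has probability at least $\lambda$, and let $\alpha$ be as in \eqref{eq:parameters}.
If $0\le h\le1$ and $\E h\le\alpha$, then
\[
\E\min\{\tau,\Noise h\}\ge(1-\epsilon)\,\E h.
\]
\end{lemma}

\begin{proof}
Put $u=1/\ln(1/\lambda)\le1$ and $v=(1-\epsilon/3)u$.
We first show that every $g\ge0$ satisfies
\begin{align}\label{eq:hyper}
\|\Noise g\|_{1+u}\le\|g\|_{1+v}.
\end{align}

Suppose that there is one coordinate, and normalize so that $\E g=1$.
Then $g\le1/\lambda$ and $\Noise g=(1-\epsilon)g+\epsilon$.
For $s>0$, let $\phi_s(y)=y^{1+s}-1-(1+s)(y-1)$.
We have $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(y)=s(1+s)y^{s-1}$.
Since $y^{u-v}\le e^{\epsilon/3}$ for $y\le1/\lambda$, integrating twice from $1$ gives
\[
\phi_u\le\frac{u(1+u)}{v(1+v)}\,e^{\epsilon/3}\phi_v\qquad\text{on }[0,1/\lambda].
\]
Also $(1-\epsilon)(u/v)e^{\epsilon/3}\le1$.
By convexity and then Bernoulli's inequality,
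\[
\E(\Noise g)^{1+u}
\le1+(1-\epsilon)\E\phi_u(g)
\le1+\frac{1+u}{1+v}\,\E\phi_v(g)
\le\bigl(\E g^{1+v}\bigr)^{\frac{1+u}{1+v}}.
\]
This is \eqref{eq:hyper} for one coordinate.
For a product of two spaces that satisfy it, Minkowski's inequality gives
\[
\|\Noise_1\Noise_2g\|_{1+u}
\le\bigl\|\|\Noise_2g\|_{L^{1+v}(z_1)}\bigr\|_{L^{1+u}(z_2)}
\le\bigl\|\|\Noise_2g\|_{L^{1+u}(z_2)}\bigr\|_{L^{1+v}(z_1)}
\le\|g\|_{1+v}.
\]
Thus \eqref{eq:hyper} follows by induction.

Let $q=\E h$.
We have $\E h^{1+v}\le q\le1$ and $(1+u)/(1+v)\ge1+u\epsilon/6$.
Therefore
\[
\E(\Noise h-\tau)_+
\le\tau^{-u}\,\E(\Noise h)^{1+u}
\le q\,\bigl(q^{\epsilon/6}/\tau\bigr)^u
\le q\,\lambda^{u\ln(1/\epsilon)}=\epsilon q.
\]
Subtracting this from $\E\Noise h=q$ proves the lemma.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:two}}
Write $X=X(c)$, $q=\E X\in P$, and $W_j=\E[c_jX_j]$, so that $\E\mu=\sum_jW_j$.
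Since $\Pr[j\in C]\le Tq_j$, the total degree is at most $T+1/\tau$.
The set $C$ is independent of $c$, and
\begin{align}\label{eq:crucial}
q_j>\alpha\quad\Longrightarrow\quad\Pr[j\notin C]=(1-q_j)^T\le\epsilon.
\end{align}

To apply Lemma~\ref{lem:noise}, we replace the values by coarser ones that have no rare outcomes.

\begin{Claim}\label{cl:coarse}
There are random variables $\hat c_j\in[0,c_j]$, each a function of $c_j$ and its own independent coin, such that every possible value of $\hat c_j$ has probability at least $\lambda$, and $\E[\hat c_jX_j]\ge(1-3\epsilon)W_j$.
\end{Claim}

\begin{proof}
Modify $c_j$ in three steps.
First, round it down to a multiple of $\epsilon pc_j^+$, which leaves at most $2/(\epsilon p)$ possible values.
Second, replace by zero each value whose probability is below $\epsilon^2p^2/2$. This affects an event of probability at most $\epsilon p$.
Third, replace the result by zero with probability $\epsilon$.
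Now zero has probability at least $\epsilon\ge\lambda$, and every other possible value has probability at least $(1-\epsilon)\epsilon^2p^2/2\ge\lambda$.

If $c$ and $c'$ differ only in coordinate $j$, then optimality of $X(c)$ and $X(c')$ gives $(c_j-c_j')(X_j(c)-X_j(c'))\ge0$.
Let $\beta_j=\E[X_j\mid c_j=c_j^+]$.
By this monotonicity and independence, $\E[X_j\mid c_j]\le\beta_j$.
Moreover $W_j\ge pc_j^+\beta_j$.
Hence each of the first two steps loses at most $\epsilon pc_j^+\beta_j\le\epsilon W_j$.
The third multiplies the expectation by $1-\epsilon$.
\end{proof}

The vector $\hat c$ has a product distribution.
On its probability space, define
\[
\bar X(\hat c)=\E[X\mid\hat c\,],\qquad Y=\Noise\bar X,
\]
where $\Noise$ is applied to each entry of $\bar X$.
Both vectors are averages of points of $P$, so they lie in $P$.
Fix $C$ and set
\[
x_j=\begin{cases}Y_j(\hat c)&(j\in C),\\ \min\{\tau,Y_j(\hat c)\}&(j\notin C).\end{cases}
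\]
For every realization, $x$ is feasible for the capped LP of the second round.
The value $\nu$ of that LP is therefore at least $\overline c^\top x$.
The strategy does not need to know $x$.

For $j\in C$, we have $\overline c_j=c_j\ge\hat c_j$.
The operator $\Noise$ maps the coordinate function $\hat c_j$ to $(1-\epsilon)\hat c_j+\epsilon\,\E\hat c_j$.
By self-adjointness and Claim~\ref{cl:coarse},
\[
\E[\overline c_jx_j]\ge\E[\hat c_j\,\Noise\bar X_j]\ge(1-\epsilon)\E[\hat c_j\bar X_j]=(1-\epsilon)\E[\hat c_jX_j]\ge(1-4\epsilon)W_j.
\]
For $j\notin C$ with $q_j\le\alpha$, Lemma~\ref{lem:noise} applied to $h=\bar X_j$ gives
\[
\E[\overline c_jx_j]=c_j^+\,\E\min\{\tau,\Noise\bar X_j\}\ge(1-\epsilon)c_j^+q_j\ge(1-\epsilon)W_j.
\]
By \eqref{eq:crucial}, each item falls under one of these two cases with probability at least $1-\epsilon$ over the choice of $C$.
Hence $\E\nu\ge(1-5\epsilon)\E\mu$, and \eqref{eq:round} gives $\E\mu(Q)\ge(1-7\epsilon)\E\mu$.
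\qed

\subsubsection*{Proof of Theorem~\ref{thm:hidden}}
The degree bound is immediate.
Let $Q_i$ be the set queried in round $i$, let $\nu_i$ be the value of the capped LP in that round, and put $w_i=\sum_{j\in Q_i}c_jX_j(c)$.
The sets $Q_i$ are disjoint, so $\mu(Q)\ge\sum_iw_i$.

Consider the optimal solution found in round $i$.
Every item whose cap is tight is queried with probability one and so belongs to $Q_i$.
Deleting the other caps does not change the value of the LP, because they are slack at an optimal solution.
The vector $X(c)_{[m]\setminus Q_i}$ satisfies the remaining caps, and $\overline c\ge c$.
Hence $\nu_i\ge\mu-w_i$.
Applying \eqref{eq:round} to each of the $t$ rounds and adding $\E\mu(Q)\ge\sum_i\E w_i$, we obtain
\[
(t+1)\,\E\mu(Q)\ge(1-2\epsilon)\sum_{i=1}^t(\E\mu-\E w_i)+\sum_{i=1}^t\E w_i\ge(1-2\epsilon)\,t\,\E\mu.
\]
This proves the theorem.
\qed

\section{Establishing Stability}\label{sec:stability}

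We use the Chernoff bound in the following form.
If $Z$ is a sum of independent variables with values in $[0,R]$, and $\E Z\le M$, then
\begin{align}\label{eq:chernoff}
\Pr[Z\ge\E Z+\delta M]\le\exp(-\delta^2M/3R)\qquad(0<\delta\le1).
\end{align}

\subsection{Explicit Constraints}

The \emph{width} of row $i$ is $\omega_i=b_i/\max_ja_{ij}\ge1$.

\begin{lemma}\label{lem:rows}
Let $\kappa\ge0$ satisfy $\sum_{i:\,a_{ij}>0}e^{-\kappa\omega_i}\le1$ for every item $j$.
Then $P$ is $(\epsilon,\eta)$-stable whenever $1/\eta\ge12(\kappa+\ln(1/\epsilon))/\epsilon^2$.
\end{lemma}

\begin{proof}
Put $j$ in $K(z)$ if every row $i$ with $a_{ij}>0$ satisfies
\[
a_{ij}(x_j+\eta)+\sum_{l\ne j}a_{il}z_l\le(1+\epsilon)b_i.
\]
The first two conditions of Definition~\ref{def:stable} hold by construction, since $z_j\le x_j+\eta$.
We have $\eta a_{ij}\le\epsilon b_i/2$.
Thus the inequality for row $i$ can fail only if $\sum_{l\ne j}a_{il}(\tilde x_l-x_l)>\epsilon b_i/2$.
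Apply \eqref{eq:chernoff} to the variables $a_{il}(\tilde x_l-\eta\lfloor x_l/\eta\rfloor)$, with $M=b_i$ and $R=\eta b_i/\omega_i$.
The failure probability is at most $\exp(-\epsilon^2\omega_i/12\eta)\le\epsilon e^{-\kappa\omega_i}$.
Summing over the rows gives the third condition.
\end{proof}

One can take $\kappa=\ln k$ if each column has at most $k$ nonzero entries, and in particular $\kappa=\ln n$ is always valid.

\subsection{Matroid Constraints}

Let $\rk$ be the rank function of a matroid, and write $z(S)=\sum_{j\in S}z_j$.
The matroid polytope consists of all $x\ge0$ with $x(S)\le\rk(S)$ for every $S$.

\begin{lemma}\label{lem:matroid}
Every matroid polytope is $(\epsilon,\eta)$-stable whenever $1/\eta\ge500\ln(1/\epsilon)/\epsilon^2$.
\end{lemma}

\begin{proof}
Fix $x$ in the polytope and discard the items with $x_j=0$.
For a set $E$ of items and a vector $z\ge0$, let $U(E,z)$ be the largest set $S\subseteq E$ that maximizes the supermodular function
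\[
z(S)-(1+\epsilon/2)\,\rk(S).
\]
This set exists, grows with $z$, and contains every item of $E$ that it spans.

\begin{Claim}\label{cl:last}
Every nonempty $E$ contains an item $j$ with $\Pr[j\in U(E,\tilde x)]\le\epsilon$.
\end{Claim}

\begin{proof}
Let $U=U(E,\tilde x)$ and $\sigma=x(E)$.
It suffices to prove $\E\,x(U)\le\epsilon\sigma$.
Suppose that $\rk(U)=\rho\ge1$.
By optimality, $\tilde x(U)\ge(1+\epsilon/2)\rho$, and removing the items with $\tilde x_j=0$ does not reduce the rank of $U$.
So $U$ is the span in $E$ of an independent set $I\subseteq\supp(\tilde x)$ of size $\rho$.

Fix such a set $I$, with span $S$.
The event $I\subseteq\supp(\tilde x)$ has probability at most $\prod_{j\in I}(x_j/\eta)$.
Since $x(S)\le\rho$ and $\tilde x(I)\le x(I)+\eta\rho$, the inequality $\tilde x(S)\ge(1+\epsilon/2)\rho$ requires
\[
\tilde x(S\setminus I)-x(S\setminus I)\ge\epsilon\rho/4.
\]
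This event is independent of the previous one, and \eqref{eq:chernoff} bounds its probability by $e^{-\epsilon^2\rho/48\eta}$.
Summing over $I$ gives
\[
\Pr[\rk(U)=\rho]\le\frac{(\sigma/\eta)^\rho}{\rho!}\,e^{-\epsilon^2\rho/48\eta}.
\]
For $\rho\ge\epsilon\sigma/2$, the bound $\rho!\ge(\rho/e)^\rho$ yields
\[
\rho\Pr[\rk(U)=\rho]\le\sigma\theta^\rho,\qquad\text{where}\quad\theta=\frac{2e}{\eta\epsilon}\,e^{-\epsilon^2/48\eta}\le\frac\epsilon4.
\]
Hence $\E\,x(U)\le\E\,\rk(U)\le\epsilon\sigma/2+\sigma\sum_{\rho\ge1}\theta^\rho\le\epsilon\sigma$.
\end{proof}

Apply the claim repeatedly, each time placing the chosen item last among those that remain.
After renumbering, $\Pr[j\in U([j],\tilde x)]\le\epsilon$ for all $j$.
Let $z^{(j)}$ be $z$ with its $j$-th coordinate lowered to $\eta\lfloor x_j/\eta\rfloor$, and put $j$ in $K(z)$ if $j\notin U([j],z^{(j)})$.
The second and third conditions of Definition~\ref{def:stable} follow from the monotonicity of $U$.

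For the first condition, suppose that $z(S)>(1+\epsilon)\rk(S)$ for some $S\subseteq K(z)$.
Choose $S$ so that its largest item $j$ is as small as possible, and let $U=U([j],z^{(j)})$.
Since $j\notin U$, we have $z(S\cap U)\le(1+\epsilon)\rk(S\cap U)$, and $d=\rk(S\cup U)-\rk(U)$ is at least one.
By submodularity,
\[
z^{(j)}(S\setminus U)\ge z(S\setminus U)-\eta>(1+\epsilon)d-\eta\ge(1+\epsilon/2)d.
\]
Then $S\cup U$ has a larger objective value than $U$, a contradiction.
\end{proof}

\subsection{Intersections}

\begin{lemma}\label{lem:intersection}
Suppose that $P$ is defined by several packing polytopes, each constraining a subset of the items, and that each item is constrained by at most $k$ of them.
If all of them are $(\epsilon/k,\eta)$-stable, then $P$ is $(\epsilon,\eta)$-stable.
\end{lemma}

\begin{proof}
Keep an item if it is kept for every polytope that constrains it, and apply the union bound.
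\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Linear Objectives}

Combining Lemma~\ref{lem:rows} with Theorems~\ref{thm:two} and~\ref{thm:hidden}, and rescaling $\epsilon$, gives the first three rows of Table~\ref{tbl:results}.

\begin{corollary}\label{cor:general}
Consider any packing program with at most $k\le n$ nonzero entries in each column.
In the sampling model, two rounds attain ratio $1-\epsilon$ with degree
\[
(\log3k)^{O(1/\epsilon)}(1/\epsilon p)^{O(\log(1/\epsilon)/\epsilon)}.
\]
In the hidden model, $t$ rounds attain ratio $(1-\epsilon)t/(t+1)$ with degree $O(t\log(k/\epsilon)/\epsilon^2p)$.
\end{corollary}

We now go through the problem classes of \cite{MY20}.
In each case we state the factor of the integral solution obtained in two rounds, omitting the factor $1-\epsilon$.
The polyhedral descriptions can be found in \cite{Sch03}.

\paragraph{Column-sparse problems.}
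LP-relative rounding gives $1/2k$ for $k$-column sparse programs~\cite{Par11} and $1/(k-1+1/k)$ for $k$-hypergraph matching~\cite{CL10}.
By Corollary~\ref{cor:general}, the degree is independent of the size of the instance.

\paragraph{Matroid problems.}
Suppose that each item is constrained by at most $k$ matroids.
Lemmas~\ref{lem:matroid} and~\ref{lem:intersection} give $1/\eta=O(k^2\log(k/\epsilon)/\epsilon^2)$, so the degree is again independent of the size.
The factors are $1$ for the intersection of two matroids, $2/3$ for matchoids~\cite{LSV13}, and $1/k$ for the intersection of $k$ matroids~\cite{ASW16}.
Combining Lemmas~\ref{lem:rows}--\ref{lem:intersection} also covers degree bounded matroids, with the additive violations of \cite{KLS12}.

\paragraph{Stable sets and matchings.}
A chordal graph on $V$ has at most $|V|$ maximal cliques, so $\kappa=\ln|V|$ is valid.
The odd-cycle rows of a t-perfect graph and the blossom rows of the matching polytope are more numerous, but at most $|V|^{2s}$ such rows of width $s$ contain a given item.
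Hence Lemma~\ref{lem:rows} applies to both systems with $\kappa=2\ln|V|+2$.
All three polytopes are integral, so the factor is $1$, and the degree is polylogarithmic in $|V|$.

\subsection{Submodular Objectives}

Let $f$ be monotone and submodular with $f(\emptyset)=0$, and let $P$ be a matroid polytope.
Each item is \emph{active} independently, with a known probability that is at least $p$.
A query reveals whether an item is active, and the output must be an independent set of queried active items.
For the set $R$ of active items, let $X(R)$ be an independent subset of $R$ that maximizes $f$, and put $\mathrm{OPT}=\E f(X(R))$.

We use two facts about the multilinear extension $F$, due to Calinescu et al.~\cite{CCPV07,CCPV11}.
\begin{itemize}
\item If a random set $S$ has marginals $y$, then $F(y)\ge(1-1/e)\,\E f(S)$.
\item For every $y\in P$, there is an independent set $I\subseteq\supp(y)$ with $f(I)\ge F(y)$.
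\end{itemize}

\begin{theorem}\label{thm:sub}
There is a two-round strategy of degree $(1/\epsilon p)^{O(\log(1/\epsilon)/\epsilon)}$ whose output has expected value at least $(1-5\epsilon)(1-1/e)\,\mathrm{OPT}$.
\end{theorem}

The theorem concerns queries only, since computing $X(R)$ is NP-hard.

\begin{proof}
Take the least integer $1/\eta$ allowed by Lemma~\ref{lem:matroid}, and use the parameters \eqref{eq:parameters}.
The first round queries the union $C$ of the sets $X(R^{(s)})$ for $T$ simulated realizations.
Thus \eqref{eq:crucial} holds with $q_j=\Pr[j\in X(R)]$.
The second round maximizes $F(x)$ subject to
\begin{align}\label{eq:capped-sub}
x\in P,\qquad x_j=0\ \ (j\in C\setminus R),\qquad x_j\le\tau\ \ (j\notin C),
\end{align}
and queries each $j\notin C$ with probability $x_j/\tau$.
By Lemma~\ref{lem:round} and the second fact, it suffices to show that the expected maximum is at least $(1-3\epsilon)(1-1/e)\,\mathrm{OPT}$.

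Let $\hat c_j=1$ if $j\in R$ and an independent coin of bias $1-\epsilon$ succeeds, and let $\hat c_j=0$ otherwise.
Both outcomes have probability at least $\lambda$.
Couple $(R,\hat c)$ with a copy $(R',\hat c')$ as follows.
First draw $(R',\hat c')$.
Obtain $\hat c$ from $\hat c'$ by resampling each coordinate with probability $\epsilon$.
Then draw $R$ from its conditional distribution given $\hat c$.

Write $X'=X(R')$.
For $j\in X'$, define
\[
g_j=f(X'\cap[j])-f(X'\cap[j-1]),
\]
and set $g_j=0$ for $j\notin X'$.
Then $\sum_j\E g_j=\mathrm{OPT}$, and submodularity gives $f(S)\ge\sum_{j\in S}g_j$ for every $S\subseteq X'$.
For fixed $C$, we choose a random set $S\subseteq X'$ as follows.

An item $j\in C\cap X'$ is kept if $\hat c_j=1$.
Given $R'$, this has probability at least $(1-\epsilon)^2$.
Hence $\E[g_j1[j\in S]]\ge(1-\epsilon)^2\E g_j$.

For $j\notin C$, condition on $\hat c$.
Keep $j$ on an event of conditional probability $\min\{\tau,\Pr[g_j>0\mid\hat c\,]\}$ on which $g_j$ takes its largest values, breaking ties at random.
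With $h_\theta(\hat c')=\Pr[g_j>\theta\mid\hat c']$, reversibility of the noise gives $\Pr[g_j>\theta\mid\hat c\,]=(\Noise h_\theta)(\hat c)$.
Also $\E h_\theta\le q_j$ for all $\theta\ge0$.
If $q_j\le\alpha$, then Lemma~\ref{lem:noise} yields
\[
\E[g_j1[j\in S]]=\int_0^\infty\E\min\{\tau,\Noise h_\theta\}\,d\theta\ge(1-\epsilon)\int_0^\infty\E h_\theta\,d\theta=(1-\epsilon)\E g_j.
\]

Averaging over $C$ and using \eqref{eq:crucial}, we get $\E f(S)\ge(1-\epsilon)^3\,\mathrm{OPT}$.
Let $y$ be the vector of marginals of $S$ given $\hat c$ and $C$.
It satisfies \eqref{eq:capped-sub}, because $j\notin R$ implies $\hat c_j=0$.
The first fact gives $\E F(y)\ge(1-1/e)\,\E f(S)$, as required.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The bounds in this section allow randomized strategies and count queries in expectation.
Each item has value either $0$ or a fixed \emph{weight}, and we call it active in the latter case.
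We may assume that a solution uses only active items.
Except in Section~\ref{sec:lb-hidden}, every item is active with probability exactly $p$, and the strategy knows this.

\subsection{One Round}

\begin{theorem}\label{thm:lb-one}
Fix $p\in(0,1/2)$.
For all large $n$, there is an instance of Example~\ref{ex:chordal} with $n+1$ constraints and $r\le n+1$ on which every one-round strategy with at most $e^{p^2n/6}$ queries has ratio at most $1/2+p+o(1)$.
\end{theorem}

\begin{proof}
Let $s=\lceil pn\rceil$.
There is a variable $x_i$ of weight $1$ for each $i\in[n]$, and a variable $z_J$ of weight $s$ for each $J\subseteq[n]$ of size $s$.
The constraints are
\[
\sum_Jz_J\le1,\qquad x_i+\sum_{J\not\ni i}z_J\le1\quad(i\in[n]).
\]
These are the clique constraints of a split graph, which is chordal.

Let $R\subseteq[n]$ be the set of active items of weight $1$.
At least $n-s$ sets $J$ satisfy $|J\cap R|\ge\min\{|R|,s\}-1$, and with probability $1-o(1)$ one of them is active.
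Taking it together with $J\cap R$ shows that $\E\mu\ge(2-o(1))s$.

The queried sets $J$ are independent of $R$.
By \eqref{eq:chernoff} and the union bound, all of them satisfy $|J\cap R|\le2ps$, except with probability $e^{-p^2n/6}$.
In that case, every solution on the queried items has value at most
\[
\sum_Jsz_J+\sum_{i\in R}\Bigl(1-\sum_{J\not\ni i}z_J\Bigr)
=|R|+\sum_Jz_J\bigl(s-|R|+|J\cap R|\bigr)
\le\max\{|R|,s\}+2ps.
\]
The value never exceeds $2n$, so $\E\mu(Q)\le(1+2p+o(1))s$.
\end{proof}

\subsection{Hidden Distributions}\label{sec:lb-hidden}

\begin{theorem}\label{thm:lb-hidden}
For all $t\ge1$ and $\delta\in(0,1)$, there are $p,\gamma>0$ with the following property.
For all large $h$, there is a $0/1$ system with $O(h^2)$ constraints, unit weights, and $r=(t+1)h$, such that every $t$-round strategy with at most $e^{\gamma h}$ queries has ratio at most $t/(t+1)+\delta$ for some hidden distribution.
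\end{theorem}

\begin{proof}
Let $L=\lceil8/\delta\rceil$, $p=\delta/4L$, and $\gamma=1/(15L)$.
By \eqref{eq:chernoff}, a random choice gives a set $\mathcal J$ of $N=\lfloor e^{h/7L}\rfloor$ words $J\colon[h]\to[L]$, any two of which agree in at most $2h/L$ positions.
Fix a word $J_0$.
The items are tuples $(i,J,a,s)$ with a \emph{level} $i\in\{0,\dots,t\}$, a word $J\in\mathcal J$, a position $a\in[h]$, and a symbol $s\in[L]$.
At level $0$, only $J=J_0$ is present.
We call the items with the same $(i,J)$ a \emph{block}.
The constraints are
\begin{align}
\sum_{J,s}x_{i,J,a,s}&\le1&&(0\le i\le t,\ a\in[h]),\label{eq:level}\\
\sum_Jx_{i,J,a,s}+\sum_{J':\,J'(a)\ne s}\ \sum_{s'}x_{i+1,J',a',s'}&\le1&&(0\le i<t,\ a,a'\in[h],\ s\in[L]).\label{eq:link}
\end{align}

Choose $J_1,\dots,J_{t+1}\in\mathcal J$ independently and uniformly.
The \emph{planted} items $(i,J_i,a,J_{i+1}(a))$ are active with probability $1$, and all other items with probability $p$.
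The planted items form a feasible solution, so $\mu=(t+1)h$ by \eqref{eq:level}.

Consider any feasible solution.
Let $u_i$ be its total on the planted items of level $i$, and let $d_i\le h$ be its total on the blocks $(i,J)$ with $J\ne J_i$.
Note that $d_0=0$.
Sum \eqref{eq:link} over $a$ and $a'$ with $s=J_{i+1}(a)$, and divide by $h$.
This gives $u_i+(1-2/L)d_{i+1}\le h$, and hence
\[
\sum_{i=0}^t(u_i+d_i)\le th(1+2/L)+u_t.
\]
The remaining items are the unplanted items of the blocks $(i,J_i)$.
In expectation, at most $(t+1)pLh$ of them are active.
It remains to show that the strategy queries an item of block $(t,J_t)$ with probability $o(1)$, since otherwise $u_t=0$.

Stop the strategy if it is about to exceed $\sqrt N$ queries.
By Markov's inequality, this happens with probability $o(1)$.
Consider a modified run in which, during rounds $1,\dots,i$, the queries to block $(i,J_i)$ are answered as if it had no planted items.
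The answers in the first $\ell$ rounds of this run depend on the hidden words only through $J_1,\dots,J_\ell$.
So its queries in rounds $1,\dots,i$ are independent of $J_i$, and they meet block $(i,J_i)$ with probability at most $1/\sqrt N$.
If this happens for no $i\in[t]$, then the modified and actual runs coincide, and block $(t,J_t)$ is never queried.

The ratio, averaged over the hidden words, is thus at most $t/(t+1)+2/L+pL+o(1)$.
Some fixed choice of the words attains this bound.
\end{proof}

\subsection{Degree of Two-Round Strategies}

\begin{theorem}\label{thm:lb-two}
Let $w$ be a sufficiently large integer, and let $p=1/L$ for an integer $L\ge50$.
There is a $0/1$ system with $\mathrm{poly}(wL)$ constraints on which every two-round strategy of ratio at least $1-1/(20w)$ has degree at least $p^{-w/4}$.
\end{theorem}

\begin{proof}
Let $G=\lceil200w\ln L\rceil$.
For each $g\in[G]$, there are
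\begin{itemize}
\item \emph{core} items $(g,i)$ of weight $2$, for $i\in[wL]$, and
\item \emph{middle} items $(g,V,s)$ of weight $3w-|V|$, for $V\subseteq[wL]$ with $|V|\le2w$ and $s\in[L]$.
\end{itemize}
For each $J\in[L]^G$, there are also $L^2$ identical \emph{top} items of weight $2G$, whose variables sum to $z_J$.
The constraints, for all $g$, $i$, and $s$, are
\[
x_{g,i}+\sum_{V\not\ni i}\sum_{s'}x_{g,V,s'}\le1,\qquad
\sum_{V,s'}x_{g,V,s'}\le1,\qquad
\sum_Vx_{g,V,s}+\sum_{J:\,J_g\ne s}z_J\le1,\qquad
\sum_Jz_J\le1.
\]
In particular, $r\le3GwL$.

Let $R_g\subseteq[wL]$ be the set of active core items with index $g$.
Call the items $(g,R_g,s)$, $s\in[L]$, the \emph{right block} of $g$. It is empty if $|R_g|>2w$.
Put $\beta_g=2|R_g|+\max\{0,3w-|R_g|-1\}$ and $\beta=\E\beta_g\le5w$.
By the first two constraints, the core and middle items with index $g$ contribute at most
\begin{align}\label{eq:gadget}
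2|R_g|+\sum_{V,s}x_{g,V,s}\bigl(3w-|R_g|-|V\triangle R_g|\bigr)\le\beta_g+\sum_sx_{g,R_g,s}.
\end{align}

We first bound the optimum from below.
For each $g$ with $|R_g|<2w$, select an active middle item $(g,V,s)$ that minimizes $|V\triangle R_g|$, provided that this distance is at most one.
Take it together with the core items of $V\cap R_g$, and set $J_g=s$.
The value obtained is $\beta_g+1-|V\triangle R_g|$.
For every other $g$, take all of $R_g$, obtaining at least $\beta_g-3w$, and choose $J_g$ arbitrarily.
This second case has probability at most $e^{-w/3}+e^{-wL}$.
A nonempty right block contains an active item with probability at least $1-1/e$.
Finally, some top item for $J$ is active with probability at least $1-e^{-L}$.
For large $w$, it follows that
\begin{align}\label{eq:opt-two}
\E\mu\ge G(\beta+2.59).
\end{align}

Now consider a two-round strategy with at most $M=GL^{w/2}/10$ queries.
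For large $w$, we have $M\le e^{G/200}$.
Let $Z$ be the number of active items in all right blocks.
Let $B(J)$ be the number of $g$ for which $(g,R_g,J_g)$ exists and is active.
Let $B$ be the maximum of $B(J)$ over the queried top items, or $0$ if there are none.
With $\zeta=\sum_Jz_J$, the third constraint gives $x_{g,R_g,s}\le1-\zeta+\sum_{J:J_g=s}z_J$.
Together with \eqref{eq:gadget}, this yields
\[
\mu(Q)\le\sum_g\beta_g+2G+(Z-2G)_++B.
\]
The variable $Z$ is stochastically dominated by $\mathrm{Bin}(GL,p)$, so $\E(Z-2G)_+\le\sqrt G$.

Let $H$ be the set of $g$ whose right block receives a query in the first round.
Those queries are independent of the sets $R_g$, and $\Pr[R_g=V]\le p^{|V|}$.
Hence
\[
\E|H|\le G\Pr[|R_g|<w/2]+Mp^{w/2}\le0.11G.
\]
Condition on the core values, the first-round answers, and the random choices of the strategy.
This fixes the queried top items, while the right blocks outside $H$ still have their original distribution.
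So each $B(J)$ is stochastically dominated by $|H|+\mathrm{Bin}(G,p)$.
By Hoeffding's inequality, this binomial variable exceeds $0.1G$ with probability at most $e^{-G/100}$.
Therefore $\E B\le0.21G+GMe^{-G/100}$, and $\E\mu(Q)\le G(\beta+2.25)$ for large $w$.

By \eqref{eq:opt-two}, the ratio is at most $1-0.34/(5w+2.59)<1-1/(20w)$.
A strategy with the stated ratio thus has degree greater than $M/r\ge L^{w/2-1}/(30w)\ge L^{w/4}$.
\end{proof}

\subsection{Submodular Objectives}

The last result extends the one-round bound of \cite{DKP23} to any number of rounds.
The instance is a partition system of the kind used by Feige~\cite{Fei98}.

\begin{theorem}\label{thm:lb-sub}
Fix $p\in(0,1/2)$.
For all large $r$, there is a coverage function on a uniform matroid of rank $r$ for which every strategy with at most $e^{pr/6}$ queries obtains at most $\bigl(1-(1-2p)^{1/(2p)}+o(1)\bigr)\mathrm{OPT}$ in expectation.
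This bound tends to $1-1/e$ as $p\to0$.
\end{theorem}

\begin{proof}
Take $N=\lceil rp^{-r}\rceil$ disjoint blocks $B_i$ of $r$ items each.
The $a$-th item of $B_i$ covers $\{\omega\in[r]^N:\omega_i=a\}$, and $f$ is the covered fraction of $[r]^N$.
Thus
\[
f(S)=1-\prod_i\bigl(1-|S\cap B_i|/r\bigr).
\]
With probability $1-o(1)$ some block is entirely active, so $\mathrm{OPT}=1-o(1)$.

When the strategy first queries a block, the contents of that block are independent of the past.
The block then has more than $2pr$ active items with probability at most $e^{-pr/3}$.
Hence, with probability $1-o(1)$, no queried block has that many.
In that case, the numbers $y_i=|S\cap B_i|/r$ of any output $S$ satisfy $y_i\le2p$ and $\sum_iy_i\le1$.
By concavity of the logarithm, $\prod_i(1-y_i)\ge(1-2p)^{1/(2p)}$.
\end{proof}

\end{document}
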